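\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Fcal}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of localization for GMC in the Wiener space]
{A short proof of localization for the Gaussian multiplicative chaos
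in the Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 60J65, 60H15, 82D60}
\keywords{Gaussian multiplicative chaos, directed polymer, strong disorder,
asymptotic pure atomicity, subadditivity}

\begin{abstract}
Br\"oker and Mukherjee proved that at low temperature the endpoint of a
Brownian path, weighted by the Gaussian multiplicative chaos (GMC) of a
spatially mollified white noise, is asymptotically purely atomic. Their proof
uses a compactification of the space of measures, a Markov dynamics on it and
a variational formula for the free energy. We prove the same almost sure
statement, in every dimension and in the same range of temperatures, without
these tools. By convexity and a second moment bound, the expected drop of the
logarithm of the total mass over a time window is at most the localized mass
times the drop for a point mass, up to a small error. Over long windows the
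average drop and the drop for a point mass have the same rate. When this rate
is positive, the localized mass must therefore average to one.
\end{abstract}

\maketitle

\section{Introduction and the main result.}

\subsection{Motivation.}

A \emph{Gaussian multiplicative chaos} (GMC), in the sense of Kahane
(\cite{K85}), is obtained by weighting a reference measure with the normalized
exponential of a Gaussian field. At low temperature the weight is dominated by
the highest peaks of the field, and one expects the mass to gather in a few
places. For a class of log-correlated fields on Euclidean space, the
renormalized measure indeed has a purely atomic limit (\cite{MRV16}). For
directed polymers on the lattice, the corresponding property of the endpoint is
the \emph{asymptotic pure atomicity} introduced by Vargas (\cite{V07}), which
Bates and Chatterjee (\cite{BC20}) established throughout the low temperature
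phase. Br\"oker and Mukherjee (\cite{BM19}) proved it for a GMC on the Wiener
space. The purpose of this article is to give a short and elementary proof of
their theorem.

The model is as follows. Let $d\geq1$, and let $\bP_x$ and $\bE_x$ denote the
law and expectation of a Brownian motion $W$ in $\R^d$ started at $x$. Let
$\dot B$ be an independent white noise on $\R_+\times\R^d$, with law $\P$,
expectation $\E$ and completed natural filtration $(\Fcal_t)_{t\geq0}$. We
write $B_r(x)$ for the open ball of radius $r$ around $x$. The mollifier
$\phi\geq0$ is smooth and radial, vanishes outside $B_{1/2}(0)$ and has
integral one. Put $V=\phi\star\phi$, so that $0\leq V\leq V(0)$. The centered
Gaussian field\footnote{We work with jointly measurable versions of all fields.
Sets of times of Lebesgue measure zero play no role below.}
\[
\sH_T(W)=\int_0^T\!\!\int_{\R^d}\phi(W_s-y)\,\dot B(s,y)\,\d y\,\d s
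\]
has covariance
\begin{equation}\label{eq-cov}
\E\big[\sH_T(W)\,\sH_T(W')\big]=\int_0^T V(W_s-W'_s)\,\d s .
\end{equation}
For $\beta>0$, the GMC measure at level $T$ is
\[
\mathscr M_{\beta,T}(\d W)
=\exp\Big\{\beta\sH_T(W)-\tfrac12\beta^2V(0)\,T\Big\}\,\bP_0(\d W).
\]
We denote its total mass by $\sZ_{\beta,T}$, and its normalized endpoint
distribution by
\[
\bQ_{\beta,T}[A]=\sZ_{\beta,T}^{-1}\,\mathscr M_{\beta,T}[W_T\in A].
\]
The relation of $\sZ_{\beta,T}$ to the mollified stochastic heat equation, and
its phase transition for $d\geq3$, are studied in \cite{MSZ16}.

\subsection{The result.}

The Lyapunov exponent
\[
\Lambda(\beta)=-\lim_{T\to\infty}\frac1T\,\E[\log\sZ_{\beta,T}]
\]
exists, is nonnegative and is nondecreasing in $\beta$
(Lemma~\ref{lem-Lyapunov}). With $c_0=|B_1(0)|$, let
\[
U_{t,\eps}=\big\{x\in\R^d\colon \bQ_{\beta,t}[B_1(x)]>c_0\eps\big\}.
\]
The following is \cite[Theorem~1.1]{BM19}.

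\begin{theorem}[Asymptotic pure atomicity]\label{thm-main}
Let $d\geq1$ and $\beta>\beta_1:=\inf\{\beta>0\colon\Lambda(\beta)>0\}$.
Whenever $\eps_t\to0$ as $t\to\infty$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\bQ_{\beta,t}[U_{t,\eps_t}]\,\d t=1
\qquad\P\text{-a.s.}
\]
\end{theorem}

We deduce it from an explicit bound at a fixed threshold. For $L\geq0$, set
\begin{equation}\label{eq-constants}
a_L=-\E[\log\sZ_{\beta,L}],\qquad
\sigma^2=\beta^2V(0),\qquad
C_L=\beta\,\e^{2\sigma^2L}\sqrt{c_0\|\phi\|_\infty L}.
\end{equation}

\begin{theorem}[Localized mass at a fixed threshold]\label{thm-fixed}
Suppose that $\Lambda(\beta)>0$. Then for all $L>0$ and $\eps>0$,
\begin{equation}\label{eq-fixed}
\liminf_{T\to\infty}\frac1T\int_0^T\bQ_{\beta,t}[U_{t,\eps}]\,\d t
\;\geq\;\frac{\Lambda(\beta)L-C_L\sqrt\eps}{a_L}
\qquad\P\text{-a.s.}
\end{equation}
\end{theorem}

The right-hand side tends to one if we let first $\eps\to0$ and then
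$L\to\infty$, because $a_L/L\to\Lambda(\beta)$ by definition.

\subsection{Outline of the proof and comparison with earlier techniques.}

\subsubsection{Outline of the proof.}
Fix a window length $L$. For a probability measure $\mu$, let $F_L(\mu)$ be the
expected drop of the logarithm of the total mass during time $L$, when the path
has initial law $\mu$. For a point mass this drop is $a_L$.

\smallskip
\noindent\emph{Step 1:} The functional $F_L$ is convex and bounded by $a_L$.
Mass that is thinly spread averages out the noise and contributes almost
nothing. Hence
\[
F_L(\bQ_{\beta,t})\leq a_L\,\bQ_{\beta,t}[U_{t,\eps}]+C_L\sqrt\eps .
\]

\noindent\emph{Step 2:} By the Markov property, $F_L(\bQ_{\beta,t})$ is the
conditional mean of $\log\sZ_{\beta,t}-\log\sZ_{\beta,t+L}$. These differences
telescope, so the time average of $F_L(\bQ_{\beta,t})$ tends to
$\Lambda(\beta)L$ almost surely.

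\smallskip
\noindent\emph{Step 3:} Averaging the inequality of Step 1 over $t$ gives
\eqref{eq-fixed}.

\subsubsection{Comparison with the earlier approaches.}
On the lattice, localization of a positive fraction of the mass goes back to
\cite{CH02,CSY03}. The proofs known to us that \emph{all} the mass localizes in
the whole low temperature phase (\cite{BC20,B18,BM19,BS20}) follow the program
of Bates and Chatterjee. The endpoint distribution is embedded in the
compactification of Mukherjee and Varadhan (\cite{MV16}) or a version of it.
One then extends the dynamics continuously to that space, proves that the
empirical measures approach the invariant measures minimizing a free energy
functional, and shows that the minimizers lose no mass. That program also
yields a variational formula and, in \cite{BC20,B18,BS20}, geometric
localization. We neither use nor reprove those results.

In its structure our argument is closest to the earlier one of Vargas
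(\cite{V07}). He writes the log-partition function as a sum of one-step
increments, bounds their conditional means by concavity, improves the bound when
part of the mass is thinly spread, and compares with the free energy. With a
single step this gives pure atomicity when the exponential moment of the
environment is infinite. We use windows of diverging length, for which the bound
given by concavity is asymptotically sharp.

The ingredients of Step 1 also have precedents. The bound $F_L\leq a_L$ is the
usual proof of superadditivity of the free energy (\cite{CH02,RT05}).
Lemma~\ref{lem-second} is a quantitative form of the second moment estimate
\cite[Proposition~3.6]{BM19}. A counterpart of Proposition~\ref{prop-key} on
the compactified space occurs inside the proof of the variational formula
\cite[Theorem~3.7]{BM19}, where the gain coming from the lost mass is then
discarded by Jensen's inequality. Our observation is that this gain, if it is
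kept, already proves pure atomicity, and that it can be obtained directly for
measures on $\R^d$. Beyond basic probability, the only result we quote is the
finite dimensional Gaussian Poincar\'e inequality.

\smallskip
\noindent\emph{Organization of the article:} Steps 1, 2 and 3 occupy
Sections~\ref{sec-functional}, \ref{sec-dynamics} and \ref{sec-final}.
Appendix~\ref{sec-appendix} contains proofs of two standard facts about the
free energy.

\section{The functional $F_L$ and its properties.}\label{sec-functional}

\subsection{The partition function with an initial measure.}

From now on $\beta>0$ is fixed, and we write $\sZ_t$, $\bQ_t$ and $\Lambda$.
Let $\Mcal_1$ and $\Mcal_{\leq1}$ be the sets of probability and subprobability
measures on $\R^d$. For $\mu\in\Mcal_{\leq1}$, define
\[
\sZ_L[\mu]=\int_{\R^d}\mu(\d x)\,
\bE_x\big[\e^{\beta\sH_L(W)-\sigma^2L/2}\big].
\]
This is linear in $\mu$ and has mean $\mu(\R^d)$. Since the law of the noise is
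translation invariant, $\sZ_L[\delta_x]$ has the law of $\sZ_L$ for every $x$.

For a fixed path, $\beta\sH_L(W)$ is a centered Gaussian variable of variance
$\sigma^2L$. Jensen's inequality for $z\mapsto z^{\pm2}$ therefore gives
\begin{equation}\label{eq-moments}
\E\big[\sZ_L[\mu]^{2}\big]\leq\e^{\sigma^2L},\qquad
\E\big[\sZ_L[\mu]^{-2}\big]\leq\e^{3\sigma^2L}
\qquad\text{for }\mu\in\Mcal_1.
\end{equation}
As $|\log z|\leq z+z^{-1}$, the variables $\log\sZ_L[\mu]$ are bounded in
$L^2(\P)$, uniformly in $\mu\in\Mcal_1$ and locally uniformly in $L$. This
justifies the uses of Fubini's theorem below. We set
\[
F_L(\mu)=-\E\big[\log\sZ_L[\mu]\big],\qquad\mu\in\Mcal_1 .
\]
Since $-\log$ is convex, so is $F_L$. Jensen's inequality, applied once to $\P$
and once to $\mu$, shows that
\begin{equation}\label{eq-Jensen}
0\leq F_L(\mu)\leq\int_{\R^d}F_L(\delta_x)\,\mu(\d x)=a_L .
\end{equation}

\subsection{Thinly spread mass.}

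The main estimate improves \eqref{eq-Jensen}: only the localized part of $\mu$
has to be counted.

\begin{prop}\label{prop-key}
Let $L,\eps>0$ and $\mu\in\Mcal_1$, and put
$U=\{x\in\R^d\colon\mu(B_1(x))>c_0\eps\}$. Then
\[
F_L(\mu)\leq a_L\,\mu(U)+C_L\sqrt\eps .
\]
\end{prop}

Its proof uses the following bound.

\begin{lemma}[Second moment bound]\label{lem-second}
If $\nu\in\Mcal_{\leq1}$ satisfies $\nu(B_{1/2}(z))\leq\eta$ for all
$z\in\R^d$, then
\[
\Var\big(\sZ_L[\nu]\big)\leq\beta^2\|\phi\|_\infty L\,\e^{\sigma^2L}\,\eta .
\]
\end{lemma}

\begin{proof}
Since $\phi$ vanishes outside $B_{1/2}(0)$, we have
$\phi\star\nu\leq\|\phi\|_\infty\eta$ everywhere. Since $\int\phi=1$, also
\begin{equation}\label{eq-Vnu}
V\star\nu=\phi\star(\phi\star\nu)\leq\|\phi\|_\infty\,\eta .
\end{equation}
Let $W,W'$ be independent Brownian motions started at the origin. By
\eqref{eq-cov},
\[
\Var\big(\sZ_L[\nu]\big)=\iint\nu(\d x)\,\nu(\d y)\;
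\bE_0^{\otimes2}\bigg[\exp\Big\{\beta^2\!\int_0^LV(x-y+W_s-W'_s)\,\d s\Big\}
-1\bigg].
\]
The exponent lies in $[0,\sigma^2L]$, and $\e^u-1\leq\e^{\sigma^2L}u$ on this
interval. Integrating first over $y$, we obtain
\[
\Var\big(\sZ_L[\nu]\big)\leq\beta^2\e^{\sigma^2L}\int_0^L\d s\int\nu(\d x)\,
\bE_0^{\otimes2}\big[(V\star\nu)(x+W_s-W'_s)\big].
\]
The claim follows from \eqref{eq-Vnu} and $\nu(\R^d)\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Let $\nu$ be the restriction of $\mu$ to $U^{\mathrm c}$, and let
$m=1-\mu(U)$ be its mass. If $m=0$, the claim follows from \eqref{eq-Jensen},
so assume $m>0$. Write $\mu=(1-m)\mu'+m\,(\nu/m)$ with $\mu'\in\Mcal_1$.
Convexity and \eqref{eq-Jensen} give
\begin{equation}\label{eq-split}
F_L(\mu)\leq a_L\,\mu(U)+m\,F_L(\nu/m).
\end{equation}

Next we check that
\begin{equation}\label{eq-thin}
\nu(B_{1/2}(z))\leq c_0\eps\qquad\text{for all }z\in\R^d.
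\end{equation}
If $B_{1/2}(z)\subset U$, the left-hand side is zero. Otherwise $B_{1/2}(z)$
contains a point $x\notin U$. It is then a subset of $B_1(x)$, and
$\mu(B_1(x))\leq c_0\eps$.

Finally, let $X=\sZ_L[\nu/m]$. Then $m(1-X)=\E[\sZ_L[\nu]]-\sZ_L[\nu]$. From
$-\log X\leq(1-X)/X$ and the Cauchy--Schwarz inequality,
\[
m\,F_L(\nu/m)\leq\E\Big[\frac{m(1-X)}{X}\Big]
\leq\Var\big(\sZ_L[\nu]\big)^{1/2}\;\E\big[X^{-2}\big]^{1/2}
\leq C_L\sqrt\eps .
\]
The last step uses Lemma~\ref{lem-second} with $\eta=c_0\eps$, together with
\eqref{eq-moments}. Inserting this in \eqref{eq-split} finishes the proof.
\end{proof}

\section{Dynamics of the free energy.}\label{sec-dynamics}

\subsection{Increments over a time window.}

Fix $t\geq0$ and $L>0$. Let $\sZ_L^{(t)}[\mu]$ be defined like $\sZ_L[\mu]$,
but with the shifted noise $\dot B(t+\cdot,\cdot)$. Splitting $\sH_{t+L}$ at
time $t$ and using the Markov property of $W$, we get
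\begin{equation}\label{eq-Markov}
\sZ_{t+L}=\sZ_t\;\sZ_L^{(t)}[\bQ_t]\qquad\P\text{-a.s.}
\end{equation}
The shifted noise has the law of $\dot B$ and is independent of $\Fcal_t$,
while $\bQ_t$ is $\Fcal_t$-measurable. Therefore
\begin{equation}\label{eq-increment}
\E\big[\log\sZ_t-\log\sZ_{t+L}\,\big|\,\Fcal_t\big]=F_L(\bQ_t).
\end{equation}

\subsection{A law of large numbers.}

\begin{prop}\label{prop-LLN}
For every $L>0$,
\[
\lim_{T\to\infty}\frac1T\int_0^TF_L(\bQ_t)\,\d t=\Lambda L
\qquad\P\text{-a.s.}
\]
\end{prop}

\begin{proof}
Put $S_T=\int_0^TF_L(\bQ_t)\,\d t$ and
$\theta_t=\log\sZ_t-\log\sZ_{t+L}-F_L(\bQ_t)$. Telescoping gives
\begin{equation}\label{eq-telescope}
S_T=\int_0^L\big(\log\sZ_u-\log\sZ_{T+u}\big)\,\d u-\int_0^T\theta_t\,\d t .
\end{equation}
By \eqref{eq-increment} we have $\E[\theta_t\,|\,\Fcal_t]=0$. Since
$a_T/T\to\Lambda$, it follows that
\[
\frac{\E[S_T]}T=\frac1T\int_0^L(a_{T+u}-a_u)\,\d u\longrightarrow\Lambda L .
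\]

To control the fluctuations we use the bound
$\Var(\log\sZ_t[\mu])\leq\sigma^2t$ of Lemma~\ref{lem-variance}. By Minkowski's
inequality, the first integral in \eqref{eq-telescope} has standard deviation
at most $2\sigma L\sqrt{T+L}$. The same bound, applied conditionally on
$\Fcal_t$ in \eqref{eq-Markov}, gives $\E[\theta_t^2]\leq\sigma^2L$. Moreover
$\theta_t$ is $\Fcal_{t+L}$-measurable, so $\E[\theta_s\theta_t]=0$ when
$|s-t|\geq L$. Thus the second integral has variance at most
$2LT\cdot\sigma^2L$. Altogether,
\[
\Var(S_T)\leq16\,\sigma^2L^2\,(T+L).
\]
Hence $\sum_n\Var(S_{n^2}/n^2)<\infty$, and so $S_{n^2}/n^2\to\Lambda L$ almost
surely. Since $F_L\geq0$, the function $T\mapsto S_T$ is nondecreasing. As
$(n+1)^2/n^2\to1$, the convergence extends from the squares to all $T$.
\end{proof}

\section{Final details.}\label{sec-final}

\subsection{Proof of Theorem~\ref{thm-fixed}.}
Apply Proposition~\ref{prop-key} to $\mu=\bQ_t$ and average over $t$:
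\[
\frac1T\int_0^TF_L(\bQ_t)\,\d t
\leq\frac{a_L}T\int_0^T\bQ_t[U_{t,\eps}]\,\d t+C_L\sqrt\eps .
\]
By Proposition~\ref{prop-LLN}, the left-hand side tends to $\Lambda L$ almost
surely. By Lemma~\ref{lem-Lyapunov} we have $a_L\geq\Lambda L>0$, and dividing
by $a_L$ gives \eqref{eq-fixed}. \qed

\subsection{Proof of Theorem~\ref{thm-main}.}
Since $\beta>\beta_1$ and the Lyapunov exponent is nondecreasing, we have
$\Lambda>0$. Work on the event of probability one on which \eqref{eq-fixed}
holds for all $L\in\N$ and all $\eps=1/k$, $k\in\N$. If $\eps_t\to0$, then for
each $k$ we have $U_{t,\eps_t}\supset U_{t,1/k}$ for all large $t$. Hence
\[
\liminf_{T\to\infty}\frac1T\int_0^T\bQ_t[U_{t,\eps_t}]\,\d t
\;\geq\;\lim_{L\to\infty}\,\lim_{k\to\infty}
\frac{\Lambda L-C_Lk^{-1/2}}{a_L}
=\lim_{L\to\infty}\frac{\Lambda}{a_L/L}=1 .
\]
The averages never exceed one, so they converge to one. \qed

\begin{remark}
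The definition of $U$ entered the proof of Proposition~\ref{prop-key} only
through \eqref{eq-thin}. For $t>0$ the measure $\bQ_t$ has a Lebesgue density
$q_t$, and its restriction to $\{q_t\leq\eps\}$ also satisfies \eqref{eq-thin}.
Both theorems therefore remain true with $\{q_t>\eps\}$ in place of
$U_{t,\eps}$. For polymers in discrete time, statements of this type about the
density are due to Bakhtin and Seo (\cite{BS20}).
\end{remark}

\appendix

\section{}\label{sec-appendix}

The next two facts are well known. See \cite{CH02,RT05} for existence and
concentration of the free energy, and \cite{CY06} for monotonicity on the
lattice. In the Gaussian case, monotonicity is also an instance of Kahane's
comparison principle (\cite{K85}). We include the proofs so that the article is
self-contained.

\begin{lemma}\label{lem-Lyapunov}
The limit $\Lambda(\beta)=\lim_{T\to\infty}a_T/T$ exists and equals
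$\inf_{L>0}a_L/L\in[0,\infty)$. It is nondecreasing in $\beta$.
\end{lemma}

\begin{proof}
By \eqref{eq-increment} and \eqref{eq-Jensen},
$a_{t+L}-a_t=\E[F_L(\bQ_t)]\in[0,a_L]$. Since $a_0=0$, we get
$0\leq a_T\leq\lceil T/L\rceil\,a_L$. Thus $\limsup_Ta_T/T\leq a_L/L$ for every
$L>0$, which proves the first assertion.

Let $0<\beta'<\beta$. Realize the noise as
$\beta\dot B=\beta'\dot B'+(\beta^2-\beta'^2)^{1/2}\dot B''$, where $\dot B'$
and $\dot B''$ are independent white noises. Integrating out $\dot B''$ gives
$\E[\sZ_{\beta,T}(\dot B)\,|\,\dot B']=\sZ_{\beta',T}(\dot B')$. By the
conditional Jensen inequality,
$\E[\log\sZ_{\beta,T}]\leq\E[\log\sZ_{\beta',T}]$, and so
$\Lambda(\beta)\geq\Lambda(\beta')$.
\end{proof}

\begin{lemma}\label{lem-variance}
For all $t>0$ and $\mu\in\Mcal_1$, we have
$\Var(\log\sZ_t[\mu])\leq\sigma^2t$.
\end{lemma}

\begin{proof}
The Gaussian Poincar\'e inequality (\cite[Theorem~3.20]{BLM13}) states that
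$\Var f(g)\leq\E|\nabla f(g)|^2$ for a standard Gaussian vector $g$ in $\R^n$
and a continuously differentiable $f\colon\R^n\to\R$.

Take an orthonormal basis $(\psi_i)_{i\geq1}$ of $L^2([0,t]\times\R^d)$. The
variables $g_i=\dot B(\psi_i)$ are independent standard Gaussians generating
$\Fcal_t$ up to null sets. Let $h_i(W)$ be the coefficients of the function
$(s,y)\mapsto\beta\phi(W_s-y)$ in this basis. For each path $W$ we have
$\beta\sH_t(W)=\sum_ih_i(W)g_i$ in $L^2(\P)$ and $\sum_ih_i(W)^2=\sigma^2t$.
Hence $X_n:=\log\E[\sZ_t[\mu]\,|\,g_1,\dots,g_n]$ equals $f_n(g_1,\dots,g_n)$,
where
\[
f_n(z)=\log\int\mu(\d x)\,\bE_x\bigg[\exp\Big\{\sum_{i\leq n}
\big(h_i(W)z_i-\tfrac12h_i(W)^2\big)\Big\}\bigg].
\]
The gradient of $f_n$ is an average of the vectors $(h_i(W))_{i\leq n}$ under a
probability measure on paths. So $|\nabla f_n|^2\leq\sigma^2t$, and
$\Var(X_n)\leq\sigma^2t$. By martingale convergence,
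$X_n\to X:=\log\sZ_t[\mu]$ almost surely. If primes denote the same variables
built from an independent copy of the noise, Fatou's lemma yields
\[
\Var(X)=\tfrac12\E\big[(X-X')^2\big]
\leq\liminf_{n\to\infty}\tfrac12\E\big[(X_n-X_n')^2\big]\leq\sigma^2t .
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS20}
Y.~Bakhtin and D.~Seo,
Localization of directed polymers in continuous space,
\emph{Electron. J. Probab.} \textbf{25} (2020), no.~142.

\bibitem{B18}
E.~Bates,
Localization of directed polymers with general reference walk,
\emph{Electron. J. Probab.} \textbf{23} (2018), no.~30.

\bibitem{BC20}
E.~Bates and S.~Chatterjee,
The endpoint distribution of directed polymers,
\emph{Ann. Probab.} \textbf{48} (2020), 817--871.

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi and P.~Massart,
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence},
Oxford University Press, 2013.

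\bibitem{BM19}
Y.~Br\"oker and C.~Mukherjee,
Localization of the Gaussian multiplicative chaos in the Wiener space and the
stochastic heat equation in strong disorder,
\emph{Ann. Appl. Probab.} \textbf{29} (2019), 3745--3785.
Statement numbers refer to arXiv:1808.05202.

\bibitem{CH02}
P.~Carmona and Y.~Hu,
On the partition function of a directed polymer in a Gaussian random
environment,
\emph{Probab. Theory Related Fields} \textbf{124} (2002), 431--457.

\bibitem{CSY03}
F.~Comets, T.~Shiga and N.~Yoshida,
Directed polymers in a random environment: path localization and strong
disorder,
\emph{Bernoulli} \textbf{9} (2003), 705--723.

\bibitem{CY06}
F.~Comets and N.~Yoshida,
Directed polymers in random environment are diffusive at weak disorder,
\emph{Ann. Probab.} \textbf{34} (2006), 1746--1770.

\bibitem{K85}
J.-P.~Kahane,
Sur le chaos multiplicatif,
\emph{Ann. Sci. Math. Qu\'ebec} \textbf{9} (1985), 105--150.

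\bibitem{MRV16}
T.~Madaule, R.~Rhodes and V.~Vargas,
Glassy phase and freezing of log-correlated Gaussian potentials,
\emph{Ann. Appl. Probab.} \textbf{26} (2016), 643--690.

\bibitem{MSZ16}
C.~Mukherjee, A.~Shamov and O.~Zeitouni,
Weak and strong disorder for the stochastic heat equation and continuous
directed polymers in $d\geq3$,
\emph{Electron. Commun. Probab.} \textbf{21} (2016), no.~61.

\bibitem{MV16}
C.~Mukherjee and S.~R.~S.~Varadhan,
Brownian occupation measures, compactness and large deviations,
\emph{Ann. Probab.} \textbf{44} (2016), 3934--3964.

\bibitem{RT05}
C.~Rovira and S.~Tindel,
On the Brownian-directed polymer in a Gaussian random environment,
\emph{J. Funct. Anal.} \textbf{222} (2005), 178--201.

\bibitem{V07}
V.~Vargas,
Strong localization and macroscopic atoms for directed polymers,
\emph{Probab. Theory Related Fields} \textbf{138} (2007), 391--410.

\end{thebibliography}

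\end{document}
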